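\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[]{Short Proofs on the Varieties for some Specht Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K. J. Lim described the largest component of the rank variety for the
Specht module $S^{(p^p)}$, and showed that a family of Specht modules
with at most $p$ rows have full rank variety. We give short proofs of
both theorems. The first is read off from one coordinate hyperplane, on
which the defining polynomial is a monomial. For the second, we replace
$S^{(np-mp,mp)}$ by a stably isomorphic module of dimension
$\binom nm$ on which the $m$th power of the relevant operator has rank
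at most one. This needs no Young modules and covers more partitions. As
a supplement, we determine the rank variety for $S^{(p^p)}$ exactly.
\end{abstract}

\section{Introduction}

Carlson's rank variety \cite{C} records the shifted cyclic subgroups of
an elementary abelian $p$-group over which a module is not free. The
Georgia VIGRE group conjectured that the complexity of a Specht module
is smaller than its $p$-weight precisely when its diagram is tiled by
$p\times p$ squares. Lim \cite{L} proved two theorems in this
direction. Theorem 3.1 of \cite{L} gives, for odd $p$, the complexity of
$S^{(p^p)}$ and the form of the polynomial defining the largest
component of its variety. Theorem 3.3 of \cite{L} gives maximal
complexity for four families of partitions. Hemmer \cite{H} proved that
the complexity drops for all tiled diagrams.

We reprove both of Lim's theorems in full. For the first, we keep his
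two starting points, the restriction to $\sym_{p^2-1}$ and the hook
formula. He goes on to compute the variety of the restricted module and
the intersections of the largest component with the coordinate
hyperplanes, and uses four auxiliary results on polynomials. All of this
can be omitted. The defining polynomial restricts to a monomial on one
hyperplane, and that monomial forces both the invariance and the form of
the polynomial.

For the second theorem, we keep Lim's reduction to two-part partitions,
with a short proof, and his idea of inducting on the second part. His
argument rests on Henke's theorem on Young modules \cite{He}, two
decompositions of permutation modules and a case analysis of Jordan
types. We replace these by the surjectivity of an inclusion map and one
rank estimate. This treats all the cases together, apart from one family
in characteristic $2$, for which we use Lim's count of Jordan blocks.

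Section \ref{background} lists the standard facts we use, and Section
\ref{results} states the theorems. Lim's two theorems are proved in
Sections \ref{short} and \ref{two part}. Section \ref{exact}, on which
nothing else depends, identifies his polynomial. For $p=3$ this was a
computer calculation of Carlson reported in \cite{L}; for $p\geq5$ it
appears to be new. The same polynomial occurs for a simple module in the
work of Lim and Wang \cite{LW} and Wang \cite{W}.

\section{Background and Notations}\label{background}

The field $k$ is algebraically closed of characteristic $p>0$, and
modules are finite dimensional. Let $F$ be an elementary abelian
$p$-group with basis $h_1,\ldots,h_r$. For $0\neq\alpha\in k^r$ put
$X_\alpha=\sum_i\alpha_i(h_i-1)$, so that
$k[X_\alpha]\cong k[t]/(t^p)$. A $kF$-module $M$ is \emph{free at}
$\alpha$ if it is free over $k[X_\alpha]$. The rank variety
$V^\sharp_F(M)$ consists of $0$ and the points at which $M$ is not free.

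\begin{prop}[{\cite{C}, \cite[Chapter 5]{B}}]\label{varieties}
Let $G$ be a finite group, $M$ a $kG$-module and $F\leq G$ an elementary
abelian $p$-subgroup of rank $r$.
\begin{enumerate}
\item[(i)] $V^\sharp_F(M)$ is a closed cone, stable under the linear
action of $N_G(F)$ on $k^r=k\otimes_{\mathbb F_p}F$.
\item[(ii)] If $d=\dim V^\sharp_F(M)$, then $p^{r-d}$ divides $\dim_kM$.
\item[(iii)] The complexity $\dim V_G(M)$ of $M$ is the maximum of
$\dim V^\sharp_F(M)$ over all such subgroups $F$.
\end{enumerate}
\end{prop}

Let $B_i=\{(i-1)p+1,\ldots,ip\}$, let $g_i$ be the $p$-cycle
$((i-1)p+1,\ldots,ip)$, and let $E_n=\langle g_1,\ldots,g_n\rangle$. The
$p$-rank of $\sym_{np}$ is $n$. The normalizer of $E_n$ in $\sym_{np}$
acts on $k^n$ as the monomial group
$(\mathbb F_p^\times)^n\rtimes\sym_n$.

If a partition $\lambda$ has at most $p$ parts, we pad it with zeros and
use the $\beta$-numbers $\beta_i=\lambda_i+p-i$, $1\leq i\leq p$.
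Removing a rim $p$-hook lowers one of them by $p$. So the $p$-core is
empty if and only if the $\beta_i$ are distinct modulo $p$.

For $0\leq j\leq N/2$, the permutation module $M_j=M^{(N-j,j)}$ has the
$j$-subsets of $\{1,\ldots,N\}$ as a basis. Write $S_j=S^{(N-j,j)}$. For
$i\leq j$, let $\psi_i:M_j\to M_i$ send a set to the sum of its
$i$-subsets. Put $M_{j,i}=\bigcap_{r<i}\ker\psi_r$, so that
$M_{j,0}=M_j$ and $M_{j,j+1}=0$.

\begin{prop}\label{symmetric}\
\begin{enumerate}
\item[(i)] \textup{\cite[9.3, 17.14]{J}} The restriction of $S^\lambda$
to $\sym_{|\lambda|-1}$ has a filtration with one Specht factor for each
way of removing a node from $\lambda$. The same holds for induction to
$\sym_{|\lambda|+1}$ and adding a node.
\item[(ii)] \textup{\cite[2.7.41]{JK}} Two partitions of the same size
have the same $p$-core if and only if their nodes have the same multiset
of residues. The residue of the node $(i,j)$ is $j-i$ modulo $p$.
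\item[(iii)] \textup{\cite[\S6.2]{JK}} If $\lambda$ has $p$-weight $w$,
the block of $S^\lambda$ has a defect group inside $\sym_{wp}$. Hence
$S^\lambda$ is a summand of a module induced from $\sym_{wp}$.
\item[(iv)] \textup{\cite[17.13]{J}} For $i\leq j$, the map $\psi_i$
induces an isomorphism from $M_{j,i}/M_{j,i+1}$ onto $S_i\subseteq M_i$.
\end{enumerate}
\end{prop}

The next lemma is the usual consequence of Mackey's formula.

\begin{lem}\label{free}\
\begin{enumerate}
\item[(i)] If $\alpha_i\neq0$, a $kF$-module induced from a subgroup of
$F'=\langle h_j:j\neq i\rangle$ is free at $\alpha$.
\item[(ii)] Let $d<rp\leq N$ and $\alpha\in(k^\times)^r$. As a
$kE_r$-module, every $k\sym_N$-module induced from $\sym_d$ is free at
$\alpha$. So is every Specht module for $\sym_N$ of $p$-weight less than
$r$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) holds because $kF=k[X_\alpha]\otimes kF'$. A conjugate of
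$\sym_d$ fixes a letter in some $B_i$ with $i\leq r$, so it meets $E_r$
inside $\langle g_j:j\neq i\rangle$. Now (ii) follows from Mackey's
formula, part (i) and Proposition \ref{symmetric} (iii).
\end{proof}

\section{Main Results}\label{results}

The first statement is Theorem 3.1 of \cite{L}.

\begin{thm}\label{A}
Let $p$ be odd, and let $W$ be the union of the irreducible components
of $V^\sharp_{E_p}(S^{(p^p)})$ of dimension $p-1$.
\begin{enumerate}
\item[(i)] The complexity of $S^{(p^p)}$ is $p-1$.
\item[(ii)] The vanishing ideal of $W$ is generated by a polynomial
\[f=(x_1\cdots x_p)^{p-1}\widetilde f+\sum_{i=1}^p\prod_{j\neq i}x_j^{n(p-1)},\]
where $n\geq1$ and $\widetilde f$ is homogeneous and invariant under
$(\mathbb F_p^\times)^p\rtimes\sym_p$.
\end{enumerate}
\end{thm}

Our supplement removes the unknowns from this statement.

\begin{thm}\label{A+}
In Theorem \ref{A} we have $n=1$, $\widetilde f=0$ and
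$V^\sharp_{E_p}(S^{(p^p)})=W$.
\end{thm}

We recall Lim's map $\Phi$. Let $\mu$ be a partition of $np$ with at
most $p$ parts and empty $p$-core. If some part is not divisible by $p$,
let $b$ be the last such row, and let $a$ be the row with
$\beta_a\equiv\beta_b-1\pmod p$. Moving a node from row $b$ to row $a$
gives a partition $\phi(\mu)$ of the same kind, and $a<b$ (see Lemma
\ref{move}). Iterating $\phi$ therefore ends at a partition $\Phi(\mu)$
whose parts are all divisible by $p$.

\begin{thm}\label{B}
Let $\mu$ be as above, with $\Phi(\mu)=(np-mp,mp)$ and $m\geq0$. Suppose
that either
\begin{enumerate}
\item[(a)] $m<p$ and $(p,n,m)\neq(2,2,1)$, or
\item[(b)] $p=m=2$ and $n\geq5$.
\end{enumerate}
Then $V^\sharp_{E_n}(S^\mu)=k^n$, and $S^\mu$ has complexity $n$.
\end{thm}

This contains Theorem 3.3 of \cite{L}, whose four hypotheses are the
following.
\begin{itemize}
\item[(H1)] $p$ is odd, $n=p$ and $1\leq m<p/2$.
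\item[(H2)] $p$ is odd, $n\not\equiv2\pmod p$ and $m\in\{1,2\}$.
\item[(H3)] $m=0$.
\item[(H4)] $p=2$, and either $m=1$, $n\geq3$ or $m=2$, $n\geq5$.
\end{itemize}

\section{The Variety for the Specht Module $S^{(p^p)}$}

In this section $p$ is odd, $M=S^{(p^p)}$, $E=E_p$ and
$V=V^\sharp_E(M)$.

\subsection{Proof of Theorem \ref{A}}\label{short}

\begin{proof}[Proof of (i)]
The restriction of $M$ to $\sym_{p^2-1}$ is $S^\tau$, where
$\tau=(p^{p-1},p-1)$. The $\beta$-numbers of $\tau$ are $p-1$ and
$p+1,\ldots,2p-1$, so its weight is $p-2$. By Lemma \ref{free} (ii),
\begin{equation}\label{star}
(\alpha_1,\ldots,\alpha_{p-1},0)\notin V
\quad\text{whenever }\alpha_1\cdots\alpha_{p-1}\neq0.
\end{equation}
Thus $\dim V\leq p-1$. The hook lengths of $(p^p)$ are less than $2p$,
and exactly $p$ of them equal $p$. The $p$-part of $(p^2)!$ is
$p^{p+1}$, so $p^2\nmid\dim_kM$ by the hook formula. Proposition
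\ref{varieties} (ii) now gives $\dim V=p-1$. An elementary abelian
$p$-subgroup of $\sym_{p^2}$ is either conjugate to a subgroup of $E$,
or transitive and hence of rank $2\leq p-1$. So the complexity is $p-1$.
\end{proof}

\begin{proof}[Proof of (ii)]
The set $W$ is a non-empty hypersurface and a cone, so its ideal is
generated by a homogeneous polynomial $f$ of positive degree. The group
$G=(\mathbb F_p^\times)^p\rtimes\sym_p$ preserves $W$, so it acts on $f$
through a character $\chi$.

By \eqref{star}, the polynomial $f_0=f(x_1,\ldots,x_{p-1},0)$ has no
zero on $(k^\times)^{p-1}$. It is thus a unit in the ring of Laurent
polynomials, and after rescaling $f$ it is a monomial. The scalings of
$x_p$ and the transposition $(1\,2)$ preserve the hyperplane $x_p=0$, so
they multiply $f_0$ by their values under $\chi$. These values are $1$:
the scalings fix $f_0$, and the transposition takes it to another
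monomial with coefficient $1$. The conjugates of these elements generate
$G$, so $f$ is $G$-invariant.

Hence $f$ is a symmetric polynomial in $x_1^{p-1},\ldots,x_p^{p-1}$, and
$f_0=(x_1\cdots x_{p-1})^{n(p-1)}$. Here $n\geq1$, since
$\deg f_0=\deg f>0$. The difference
\[f-\sum_{i=1}^p\prod_{j\neq i}x_j^{n(p-1)}\]
is homogeneous and invariant, and it vanishes when $x_p=0$. It is
therefore divisible by $x_p^{p-1}$, and by symmetry by
$(x_1\cdots x_p)^{p-1}$. The quotient is the required $\widetilde f$.
\end{proof}

\subsection{Proof of Theorem \ref{A+}}\label{exact}

For a letter $a$, let $C_a\in k\sym_{p^2}$ be the sum of the $p$-cycles
that move $a$.

\begin{lem}\label{scalar}
Each $C_a$ acts on $M$ as the scalar $-2$.
\end{lem}
\begin{proof}
By Frobenius' formula \cite[I.7, Example 7]{M}, the sum of all
$p$-cycles acts on $S^\lambda$ as the integer
\[\omega_\lambda=\sum_i\frac{\beta_i(\beta_i-1)\cdots(\beta_i-p+1)}{p}
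\prod_{j\neq i}\frac{\beta_i-\beta_j-p}{\beta_i-\beta_j}.\]
Suppose that $p\leq\beta_i<2p$ and that no other $\beta_j$ is congruent
to $\beta_i$. Then the $i$th term is $-1$ modulo $p$, by Wilson's
theorem. This applies to all $p$ terms for $(p^p)$. For $\tau$ it
applies to $p-2$ terms, and the terms with $\beta_i=p-1$ and
$\beta_i=2p-1$ vanish. So $C_{p^2}$ acts as
$\omega_{(p^p)}-\omega_\tau\equiv-2$, and the other $C_a$ are its
conjugates.
\end{proof}

\begin{prop}\label{commutator}
If $\alpha\in(k^\times)^p$ and $c=\sum_i\alpha_i^{1-p}\neq0$, then $M$
is free at $\alpha$.
\end{prop}
\begin{proof}
Put $X=X_\alpha$. Let $E\times E$ act on $k\sym_{p^2}$ by left and right
multiplication. The operator attached to the point $(\alpha,-\alpha)$ is
$\delta(y)=Xy-yX$. Let $U$ be the span of the double cosets $E\sigma E$
of the $p$-cycles $\sigma\notin E$.

We claim that $U$ is free over $k[\delta]$. Let such a $\sigma$ move a
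letter of $B_i$, and let $e\sigma e'=\sigma$ with $e,e'\in E$. Suppose
that $e$ acts non-trivially on $B_i$. As $\sigma^{-1}e\sigma\in E$, the
set $\sigma^{-1}(B_i)$ is some $B_j$, and $j=i$ because $\sigma$ moves
only $p$ letters. Then $\sigma$ is a $p$-cycle on $B_i$ normalizing
$\langle g_i\rangle$, so $\sigma\in\langle g_i\rangle$, a contradiction.
Thus the stabilizer of $\sigma$ lies in
$\langle g_j:j\neq i\rangle\times E$, and Lemma \ref{free} (i) proves
the claim.

Put $z=\sum_i\alpha_i^{1-p}C_{ip}\,g_i$. Since $C_{ip}$ commutes with
$g_j$ for $j\neq i$,
\[\delta^{p-1}(z)=\sum_{i=1}^p\sum_{r=0}^{p-1}g_i^rC_{ip}\,g_i^{-r}
=\sum_aC_a=0,\]
as each $p$-cycle occurs $p$ times in the last sum. Write $z=z_0+z_1$
with $z_1\in U$ and
\[z_0=\sum_i\alpha_i^{1-p}(g_i+\cdots+g_i^{p-1})g_i\in kE.\]
Then $\delta(z_0)=0$, so $\delta^{p-1}(z_1)=0$. By the claim,
$z_1=Xy-yX$ for some $y\in U$.

By Lemma \ref{scalar}, $z_1$ acts on $M$ as
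$u=-2\sum_i\alpha_i^{1-p}g_i-z_0\in kE$. This element has augmentation
$-c$, so it is a unit, and it commutes with $X$. Hence
$\mathrm{id}_M=XY-YX$, where $Y$ is the action of $u^{-1}y$. We finish
with a familiar trace argument (compare \cite{BC}). Decompose $M$ into
Jordan blocks for $X$, and let $\pi$ be the projection onto one of them.
It commutes with $X$, so $\tr\pi=\tr(\pi XY-\pi YX)=0$. Every block
therefore has size $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A+}]
Let $q=\sum_i\prod_{j\neq i}x_j^{p-1}$. By Proposition \ref{commutator},
$q$ vanishes on $V\cap(k^\times)^p$. By \eqref{star} and symmetry, every
other point of $V$ has at least two zero coordinates, so $q$ vanishes
there too. Thus $W\subseteq V\subseteq V(q)$, and $f$ divides $q$. Since
$\deg f=n(p-1)^2$ and $\deg q=(p-1)^2$, we get $n=1$ and $f=q$. Hence
$\widetilde f=0$ and $W=V=V(q)$.
\end{proof}

\section{The Variety for the Specht Module $S^\mu$ where $\Phi(\mu)$ has
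at most Two Parts}\label{two part}

Let $N=np$, fix $\alpha\in(k^\times)^n$, and put $X=X_\alpha\in kE_n$.
We regard $k\sym_N$-modules as $k[X]$-modules, and write $A\simeq B$ for
isomorphism in the stable category, that is, up to free summands. The
syzygy functor $\Omega$ replaces a Jordan block of size $i$ by one of
size $p-i$, so $\Omega^2A\simeq A$. If a filtration of $A$ has all
factors free except possibly $C$ and $D$, with $C$ below $D$, there is a
distinguished triangle $C\to A\to D$. By Lemma \ref{free} (ii),
$S^\lambda\simeq0$ whenever $\lambda$ has non-empty $p$-core. In
particular, $S_j\simeq0$ unless $j\equiv0$ or $1\pmod p$.

\subsection{The permutation modules}

Put $a_m=\binom nm-\binom n{m-1}$. The surjectivity statement in the
next proof is classical; compare \cite{Wi}.

\begin{lem}\label{kernel}
Let $2m\leq n$. Then $M_{mp}\simeq k^{\binom nm}$. If $1\leq m<p$, then
the submodule $K_m=M_{mp,\,mp-p+1}$ satisfies $K_m\simeq k^{a_m}$.
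\end{lem}
\begin{proof}
If a subset meets some $B_i$ in a non-empty proper subset, its
stabilizer in $E_n$ lies in $\langle g_j:j\neq i\rangle$. By Lemma
\ref{free} (i), $M_{mp}$ is the direct sum of a free module and the
trivial module $F_m$ spanned by the unions of $m$ of the sets $B_i$.
This proves the first statement.

On $M_j$, for any number of letters, counting intermediate subsets gives
$\psi_i\psi_{j-d}=\binom{j-i}{d}\psi_i$ for $0\leq i\leq j-d$. So
$\psi_{j-d}$ respects the filtrations of Proposition \ref{symmetric}
(iv) and acts on the factor $S_i$ as the scalar $\binom{j-i}d$. If all
these scalars are non-zero, then $\psi_{j-d}:M_j\to M_{j-d}$ is onto,
with kernel $M_{j,j-d+1}$.

We apply this twice. For $(j,d)=(mp,p)$ on $np$ letters, and for
$(j,d)=(m,1)$ on $n$ letters, the scalars lie in $\{1,\ldots,m\}$ modulo
$p$, so they are non-zero. The first case gives an exact sequence
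\[0\to K_m\to M_{mp}\to M_{mp-p}\to0.\]
In the stable category the surjection equals its component
$F_m\to F_{m-1}$. This component is $\psi_{m-1}$ on $n$ letters, so it
is onto by the second case. A surjection of trivial modules splits, and
hence $K_m\simeq k^{a_m}$.
\end{proof}

\subsection{The map $\Phi$}

The following reduction is due to Lim \cite[\S5.2]{L}.

\begin{lem}\label{move}
Let $\mu$ be a partition of $np$ with at most $p$ parts and empty
$p$-core, and suppose that some part is not divisible by $p$. Then
$a<b$, the sequence $\phi(\mu)$ is a partition with empty $p$-core, and
$S^{\phi(\mu)}\simeq\Omega S^\mu$.
\end{lem}
\begin{proof}
Modulo $p$, the $\beta_i$ with $i>b$ are $0,\ldots,p-b-1$, and
$\beta_b\not\equiv p-b$. So $\beta_b$ is one of $p-b+1,\ldots,p-1$
modulo $p$. This gives $a<b$ and $\beta_b\not\equiv0$. As
$\mu_b>\mu_{b+1}$, we may remove a node from row $b$ to obtain a
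partition $\eta$. We may add a node to row $a$ of $\eta$, since
$\mu_{a-1}=\mu_a$ would give $\beta_{a-1}\equiv\beta_b$.

By Proposition \ref{symmetric} (ii), adding a node to $\eta$ gives an
empty $p$-core exactly when that node has residue $\beta_b$. A node
added in row $b$ has residue $\beta_b$, one added in another row
$j\leq p$ has residue $\beta_j+1$, and one added in row $p+1$ has
residue $0$. So only rows $b$ and $a$ qualify, and they give $\mu$ and
$\phi(\mu)$. Thus all Specht factors of $S^\eta{\uparrow^{\sym_N}}$
other than $S^\mu$ and $S^{\phi(\mu)}$ are free. The induced module is
itself free by Lemma \ref{free} (ii), so these two factors are syzygies
of each other.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

\begin{prop}\label{model}
For $0\leq m<p$ and $2m\leq n$, there is a $k[X]$-module
$T_m\simeq S_{mp}$ with $\dim_kT_m=\binom nm$ and $\dim_kX^mT_m\leq1$.
\end{prop}
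\begin{proof}
Take $T_0=k$, and let $m\geq1$. The module $K_m$ has the factors $S_j$
with $mp-p<j\leq mp$. All are free except possibly $S_{mp}$ at the
bottom and $S_{mp-p+1}$ at the top. So Lemma \ref{kernel} gives a
triangle $S_{mp}\to k^{a_m}\to S_{mp-p+1}$. By Lemma \ref{move} and
induction, $\Omega S_{mp-p+1}\simeq S_{mp-p}\simeq T_{m-1}$. Rotating
the triangle gives a triangle $T_{m-1}\to S_{mp}\to k^{a_m}$. Its
connecting map is an element of
$\operatorname{Ext}^1_{k[X]}(k^{a_m},T_{m-1})$, so there is an exact
sequence
\[0\to T_{m-1}\to T_m\to k^{a_m}\to0\]
with $T_m\simeq S_{mp}$. Then $\dim_kT_m=\binom nm$ and
$X^mT_m\subseteq X^{m-1}T_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The variety is closed and $\sym_{np}$ has $p$-rank $n$, so it suffices
to show that $S^\mu$ is not free at a dense set of points
$\alpha\in(k^\times)^n$. By Lemma \ref{move}, we may replace $S^\mu$ by
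$S^{\Phi(\mu)}=S_{mp}$.

\underline{Case (a)}: If $S_{mp}$ is free, then $T_m$ is free of some
rank $r\geq1$, and $r(p-m)=\dim_kX^mT_m\leq1$. So $r=1$ and $m=p-1$.
This gives
\[p=\dim_kT_m=\binom nm\geq n\geq2m=2p-2,\]
which forces the excluded triple $(p,n,m)=(2,2,1)$.

\underline{Case (b)}: Take $\alpha_1\neq\alpha_2$. As $X^2=0$, each
module $A$ has homology $H(A)=\ker X/\operatorname{im}X$. Its dimension
$h(A)$ is the number of trivial Jordan blocks, and $h$ is subadditive on
short exact sequences. Lemma \ref{move} gives $h(S_1)=h(S_0)=1$ and
$h(S_3)=h(S_2)$.

Consider the exact sequence $0\to S_2\to K_1\to S_1\to0$. The element
$B_1+B_2$ of $K_1$ is killed by $X$, and its image is
$v=\{1\}+\{2\}+\{3\}+\{4\}$. If $v=Xw$ with $w\in M_1$, the coefficients
of $w$ add up to $\alpha_1^{-1}+\alpha_2^{-1}\neq0$, so $w\notin S_1$.
Thus $H(K_1)\to H(S_1)$ is non-zero, hence onto, and
$h(S_2)=a_1-1=n-2$. Now, as in \cite{L}, the filtration of $M_4$ gives
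\[\binom n2=h(M_4)\leq1+1+(n-2)+(n-2)+h(S_4).\]
So $h(S_4)\geq(n-1)(n-4)/2>0$, and $S_4$ is not free.
\end{proof}

\end{document}
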